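# A short proof of the seven-regime theorem for a beam clamped on a small patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casado-Díaz, Luna-Laynez and Murat found the limit behaviour of an anisotropic, heterogeneous elastic beam of thickness $\varepsilon$ that is clamped on one end and on a patch of size $\varepsilon r$ of the other end. There are seven regimes, separated by $r\approx\varepsilon^3,\varepsilon,\varepsilon^{1/3}$. We prove their theorem, including the correctors, by one argument covering all seven. The only result from elasticity that we quote is Korn's inequality on a fixed Lipschitz domain.

## 1. Known results and what is new

Murat and Sili [3] obtained the limit model for an anisotropic, heterogeneous beam with fully clamped ends. The theorem for a small patch was announced without proof by Casado-Díaz, Luna-Laynez and Murat [1]. Their full-length treatment is the 32-page paper [2], which also allows several patches. I know of no other proof. I have not had access to the text of [2], so I make no line-by-line comparison with it. I treat one patch, as in [1].

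The usual method for such problems can be seen in the closely related paper [4]. One bounds the solutions, extracts limits, and establishes the limit boundary conditions one by one. One then builds test functions for each regime, proves density results, and finally upgrades weak convergence to strong convergence.

What is new here is the proof, which rests on three simplifications.

1. **Six weights replace the seven regimes.** We subtract one rigid motion from the displacement and apply Korn's inequality once, on the end block of length $\varepsilon$. This gives all the limit boundary conditions and all the capacity terms (Lemma 3).
2. **One comparison field serves for every regime.** It is a beam field minus a boundary layer, cut off by the factor $1-x_1$. It needs no intermediate scale, no decay estimate for the potentials, and no density theorem for the constrained spaces.
3. **The corrector is proved directly.** We test the equation once, with the normalized error. No separate steps are needed to bound the solutions, identify their weak limit, or prove convergence of energies.

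The facts we need about thin beams are proved in Lemma 2, so the theorem of [3] is not assumed. Our hypotheses are slightly weaker than those of [1]: the cross-section is only Lipschitz, and the elasticity tensor need be continuous at only one point.

Several ingredients are borrowed. The limit space and the substance of Lemma 2 come from [3]. The two rescalings and the potentials come from [1]. Splitting off a rigid motion on each section is a standard device, developed systematically by Griso [5]. Capacitary test functions go back to Cioranescu and Murat [6]. The last step is the stability and consistency argument familiar from the lemmas of Céa and Strang.

## 2. The theorem

Greek indices take the values $2,3$ and are summed when repeated. The index $i$ runs over $1,2,3$, and $k,l$ run over $1,\dots,6$. We write $y=(y_1,y')$, use a dot for $d/dy_1$, and denote the symmetric gradient by $e(\cdot)$.

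### The problem

Let $S\subset\mathbb R^2$ be a bounded connected Lipschitz open set containing $0$, and let $S_0\subset\mathbb R^2$ be bounded, open and nonempty. Put
$$I=(0,1),\qquad \Omega=I\times S,\qquad \Omega^\varepsilon=I\times\varepsilon S\qquad(0<\varepsilon<1).$$
Let $r=r^\varepsilon>0$ satisfy $rS_0\subset S$, so that the patch $\{0\}\times\varepsilon rS_0$ lies in the end face. This holds for small $\varepsilon$ if $r\to0$, and it implies that $r$ is bounded. A field $V\in H^1(\Omega^\varepsilon)^3$ is *admissible* if it vanishes on the patch and on $\{1\}\times\varepsilon S$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Constants $C$ do not depend on $\varepsilon$. For a field $V$ on $\Omega^\varepsilon$, define fields on $\Omega$ by
$$\tilde V(y)=(V_1,\varepsilon V_2,\varepsilon V_3)(y_1,\varepsilon y'),\qquad e^\varepsilon(V)(y)=e(V)(y_1,\varepsilon y').$$
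Then
$$e^\varepsilon_{11}(V)=e_{11}(\tilde V),\qquad e^\varepsilon_{1\alpha}(V)=\varepsilon^{-1}e_{1\alpha}(\tilde V),\qquad e^\varepsilon_{\alpha\beta}(V)=\varepsilon^{-2}e_{\alpha\beta}(\tilde V).\tag{1}$$

Let $A:\overline\Omega\to\mathcal L(\mathbb R^{3\times3}_s)$ be bounded, measurable, and continuous at $0$, with $A(y)G:G\ge m|G|^2$ for some $m>0$. We do not assume that $A(y)$ is self-adjoint. Given $f\in L^2(\Omega)^3$ and $h\in L^2(\Omega)^{3\times3}_s$, let $U^\varepsilon$ be the admissible field such that
$$\big(Ae^\varepsilon(U^\varepsilon),e^\varepsilon(V)\big)=(f,\tilde V)+\big(h,e^\varepsilon(V)\big)\quad\text{for all admissible }V.\tag{2}$$
This is the problem of [1], divided by $\varepsilon^2$.

### The limit space

Let $Y=L^2(I;H^1(S))$. Let $X$ be the space of triples $\xi=(u,v,w)$ of the form
$$u=(\zeta_1-\dot\zeta_\alpha y_\alpha,\ \zeta_2,\ \zeta_3),\qquad v=(v_1,\ cy_3,\ -cy_2),\qquad w=(0,w_2,w_3),$$
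where

- $\zeta_i,\dot\zeta_\alpha,c$ are functions of $y_1$ that belong to $H^1(I)$ and vanish at $1$;
- $v_1,w_\alpha\in Y$, and $\int_Sv_1=\int_Sw_\alpha=\int_S(y_3w_2-y_2w_3)=0$ for a.e. $y_1$.

With the product norm of these components, $X$ is a Hilbert space. It is the space $BN_b\times R_b\times RD_2^\perp$ of [1]. Define the symmetric tensor $E(\xi)$ and the six end values $t(\xi)$ by
$$E_{11}=e_{11}(u),\qquad E_{1\alpha}=e_{1\alpha}(v),\qquad E_{\alpha\beta}=e_{\alpha\beta}(w),$$
$$t(\xi)=(\zeta_1,\zeta_2,\zeta_3,c,\dot\zeta_2,\dot\zeta_3)(0).$$
The map $t:X\to\mathbb R^6$ is continuous and onto.

### The potentials

Let $Z=(0,\infty)\times\mathbb R^2$ and $\Gamma=\{0\}\times S_0$. Put
$$D=\{p\in L^6(Z)^3:\nabla p\in L^2\},\qquad \|p\|_D=\|p\|_{L^6}+\|\nabla p\|_{L^2},$$
$$\kappa(p,q)=\int_ZA(0)e(p):e(q)\,dz.$$
A basis of the infinitesimal rigid motions is
$$R^i=\mathbf e^i,\qquad R^4(z)=z_3\mathbf e^2-z_2\mathbf e^3,\qquad R^{3+\alpha}(z)=z_1\mathbf e^\alpha-z_\alpha\mathbf e^1.$$
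Define $\Phi^k\in D$ by
$$\Phi^k=R^k\text{ on }\Gamma,\qquad \kappa(\Phi^k,q)=0\ \text{ for all }q\in D\text{ vanishing on }\Gamma.\tag{3}$$
In the notation of [1], $\Phi^i=\varphi^i$ and $\Phi^{3+i}=\psi^i$.

### The weights and the limit problem

Set
$$d^\varepsilon_1=\sqrt{r/\varepsilon},\qquad d^\varepsilon_2=d^\varepsilon_3=\sqrt{r/\varepsilon^3},\qquad d^\varepsilon_4=d^\varepsilon_5=d^\varepsilon_6=\sqrt{r^3/\varepsilon}.$$
**We assume that each $d_k^\varepsilon$ has a limit $d_k\in[0,\infty]$ as $\varepsilon\to0$.** This says exactly that one of the seven regimes holds.

Let $\Lambda=\{k:d_k=\infty\}$. For $k\notin\Lambda$, define $\hat\Phi^k$ by
$$\hat\Phi^k-\Phi^k\in\operatorname{span}\{\Phi^l:l\in\Lambda\},\qquad \kappa(\hat\Phi^k,\Phi^l)=0\quad(l\in\Lambda).\tag{4}$$
Put
$$\mathcal E=\{\xi\in X:t_k(\xi)=0\text{ for }k\in\Lambda\},\qquad \Psi_\xi=\sum_{k\notin\Lambda}d_kt_k(\xi)\hat\Phi^k,\qquad \mathcal B(\xi,\bar\xi)=\kappa(\Psi_\xi,\Psi_{\bar\xi}).$$
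Thus $\mathcal E$ is closed and $\mathcal B$ is bilinear, continuous and nonnegative. Neither depends on $f$ or $h$. The limit problem is to find $\xi\in\mathcal E$ such that
$$\big(AE(\xi),E(\bar\xi)\big)+\mathcal B(\xi,\bar\xi)=(f,\bar u)+\big(h,E(\bar\xi)\big)\quad\text{for all }\bar\xi=(\bar u,\bar v,\bar w)\in\mathcal E.\tag{5}$$
Section 3 shows that (2)–(5) are uniquely solvable.

**Theorem** (Casado-Díaz, Luna-Laynez, Murat)**.** *Let $\xi=(u,v,w)$ solve (5), and put*
$$P^\varepsilon=-(\varepsilon r^3)^{-1/2}\sum_{k:\ 0<d_k<\infty}d_k^\varepsilon\,t_k(\xi)\,e(\hat\Phi^k).$$
*Then, as $\varepsilon\to0$,*
$$\frac1{|\Omega^\varepsilon|}\int_{\Omega^\varepsilon}\Big(\big|U_1^\varepsilon-u_1(x_1,\tfrac{x'}\varepsilon)\big|^2+\sum_\alpha\big|\varepsilon U^\varepsilon_\alpha-u_\alpha(x_1)\big|^2\Big)dx\to0,\tag{6}$$
$$\frac1{|\Omega^\varepsilon|}\int_{\Omega^\varepsilon}\Big|e(U^\varepsilon)-E(\xi)(x_1,\tfrac{x'}\varepsilon)-P^\varepsilon(\tfrac x{\varepsilon r})\Big|^2dx\to0.\tag{7}$$

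Writing out the definitions gives the seven cases of [1]. In the table, $0<\rho<\infty$. The functions $\hat\varphi^1$ and $\hat\psi^i$ of [1] are exactly those defined by (4) with $\Lambda=\{2,3\}$ and $\Lambda=\{1,2,3\}$ respectively.

| Regime | $\Lambda$ | $\Psi_\xi$ | $P^\varepsilon$ |
|---|---|---|---|
| $r\ll\varepsilon^3$ | $\emptyset$ | $0$ | $0$ |
| $r/\varepsilon^3\to\rho$ | $\emptyset$ | $\sqrt\rho\,\zeta_\alpha(0)\varphi^\alpha$ | $-\frac1{\varepsilon^2r}\zeta_\alpha(0)e(\varphi^\alpha)$ |
| $\varepsilon^3\ll r\ll\varepsilon$ | $\{2,3\}$ | $0$ | $0$ |
| $r/\varepsilon\to\rho$ | $\{2,3\}$ | $\sqrt\rho\,\zeta_1(0)\hat\varphi^1$ | $-\frac1{\varepsilon r}\zeta_1(0)e(\hat\varphi^1)$ |
| $\varepsilon\ll r\ll\varepsilon^{1/3}$ | $\{1,2,3\}$ | $0$ | $0$ |
| $r^3/\varepsilon\to\rho$ | $\{1,2,3\}$ | $\sqrt\rho\,\big(c(0)\hat\psi^1+\dot\zeta_\alpha(0)\hat\psi^\alpha\big)$ | $-\frac1\varepsilon e\big(c(0)\hat\psi^1+\dot\zeta_\alpha(0)\hat\psi^\alpha\big)$ |
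| $\varepsilon^{1/3}\ll r\le C$ | $\{1,\dots,6\}$ | $0$ | $0$ |

## 3. Korn's inequality and six moments

We use the textbook embedding, trace, extension and Poincaré theorems for $H^1$. We also use Korn's inequality [7, Ch. I, §2]: on a bounded connected Lipschitz open set $O\subset\mathbb R^n$,
$$\min_{R\text{ rigid}}\|g-R\|_{H^1(O)}\le C\|e(g)\|_{L^2(O)}.$$
Consequently, if $\ell$ is a bounded linear map on $H^1(O)^n$ that is injective on rigid motions, then
$$\|g\|_{H^1(O)}\le C\|e(g)\|_{L^2(O)}\qquad\text{whenever }\ell g=0.\tag{K}$$
Indeed, in that case $\|R\|_{H^1}\le C|\ell R|=C|\ell(R-g)|\le C\|g-R\|_{H^1}$.

Fix an even function $\eta\in C_c^\infty(S)$ with integral $1$, and write $\langle g\rangle=\int_S\eta g\,dy'$. For a vector field $g$ on $\Omega$, define six functions of $y_1$:
$$M_ig=\langle g_i\rangle,\qquad M_4g=\tfrac12\langle\partial_3g_2-\partial_2g_3\rangle,\qquad M_{3+\alpha}g=-\langle\partial_\alpha g_1\rangle.$$
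The derivatives can be moved onto $\eta$. So each $M_k$ is bounded from $H^1(\Omega)^3$ to $H^1(I)$, and $M_kg(y_1)$ depends only on the trace of $g$ on that section. Since $\langle y_\alpha\rangle=0$, we have $M_kR^l(0)=\delta_{kl}$, and for $\xi\in X$,
$$\zeta_i=M_iu,\qquad \dot\zeta_\alpha=M_{3+\alpha}u,\qquad c=M_4v.\tag{8}$$
The distributional identity $\frac12\partial_1(\partial_3g_2-\partial_2g_3)=\partial_3e_{12}(g)-\partial_2e_{13}(g)$ gives
$$\Big\|\frac{d}{dy_1}M_4g\Big\|_{L^2(I)}\le C\big(\|e_{12}(g)\|+\|e_{13}(g)\|\big).\tag{9}$$

The *end values* of $V\in H^1(\Omega^\varepsilon)^3$ are
$$t^\varepsilon_k(V)=M_k\tilde V(0)\quad(k\ne4),\qquad t_4^\varepsilon(V)=\varepsilon^{-1}M_4\tilde V(0).$$
The rigid motion with end values $\tau\in\mathbb R^6$ is
$$\mathcal R_\tau(x)=\tau_1\mathbf e^1+\varepsilon^{-1}\sum_{k=2}^6\tau_kR^k(x),$$
because
$$\tilde{\mathcal R}_\tau(0,y')=(\tau_1-\tau_{3+\alpha}y_\alpha,\ \ \tau_2+\varepsilon\tau_4y_3,\ \ \tau_3-\varepsilon\tau_4y_2).\tag{10}$$
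At the scale of the patch it becomes
$$\sqrt{r/\varepsilon}\ \mathcal R_\tau(\varepsilon rz)=\sum_kd_k^\varepsilon\tau_kR^k(z).\tag{11}$$
This identity is the source of the weights, and hence of the three critical sizes.

The first lemma serves only to show that the objects in the theorem are well defined.

**Lemma 1.** *We have $\|\xi\|_X\le C\|E(\xi)\|$ on $X$, and $\|p\|_D\le C\|e(p)\|_{L^2(Z)}$ on $D$.*

*Proof.* Since $\|e(u)\|=\|E_{11}\|$ and $u=0$ at $y_1=1$, (K) and (8) bound $\zeta_i$ and $\dot\zeta_\alpha$. Inequality (9) with $g=v$ bounds $c$. Then $\partial_\alpha v_1=2E_{1\alpha}-\dot cR^4_\alpha$ and Poincaré's inequality bound $v_1$. Finally, (K) on $S$ bounds $w$.

For $p\in D$ and $\lambda>1$, apply the Korn and Sobolev inequalities on $\Omega$ to $\lambda^{1/2}p(\lambda\,\cdot)$, and scale back. This gives rigid motions $R_\lambda$ such that $p_\lambda=p-\lambda^{-1/2}R_\lambda(\cdot/\lambda)$ satisfies
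$$\|p_\lambda\|_{L^6(\lambda\Omega)}+\|\nabla p_\lambda\|_{L^2(\lambda\Omega)}\le C\|e(p)\|_{L^2(Z)},$$
with $C$ independent of $\lambda$. The norms $\|R_\lambda\|_{L^6(\Omega)}=\|p-p_\lambda\|_{L^6(\lambda\Omega)}$ are bounded, and hence so are the coefficients of $R_\lambda$. Therefore $p_\lambda\to p$ and $\nabla p_\lambda\to\nabla p$ pointwise as $\lambda\to\infty$. Every point of $Z$ eventually lies in $\lambda\Omega$, so Fatou's lemma finishes the proof. ∎

By (K) and Lemma 1, the Lax–Milgram theorem gives unique solutions of (2)–(5). The $R^k$ are linearly independent on $\Gamma$, so the $\hat\Phi^k$ are linearly independent. This also gives the coercivity noted in [1]: $\mathcal B(\xi,\xi)\ge C^{-1}\sum_{k\notin\Lambda}d_k^2\,t_k(\xi)^2$.

## 4. The beam

The patch plays no role in this section.

**Lemma 2.**

**(a)** *Let $\xi\in X$ and $\tau^\varepsilon\to t(\xi)$. There are $V^\varepsilon\in H^1(\Omega^\varepsilon)^3$, equal to $0$ at $x_1=1$ and to $\mathcal R_{\tau^\varepsilon}$ at $x_1=0$, such that $\tilde V^\varepsilon\to u$ and $e^\varepsilon(V^\varepsilon)\to E(\xi)$ in $L^2(\Omega)$.*

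**(b)** *Let $V^\varepsilon\in H^1(\Omega^\varepsilon)^3$ be a sequence that vanishes at $x_1=1$ and satisfies $\|e^\varepsilon(V^\varepsilon)\|\le1$. There is $\xi\in X$ such that, along a subsequence, $\tilde V^\varepsilon\rightharpoonup u$ and $e^\varepsilon(V^\varepsilon)\rightharpoonup E(\xi)$ in $L^2(\Omega)$, and $t^\varepsilon(V^\varepsilon)\to t(\xi)$.*

*Proof.* Let $T=T^\varepsilon$ be the orthogonal projection, in the variable $y_1$, onto the span of the functions $\sin n\pi y_1$ with $1\le n\le\varepsilon^{-1/2}$. It commutes with $\partial_\alpha$, and $Tg$ vanishes at $y_1=0$ and $y_1=1$. Since $T$ is self-adjoint and tends strongly to the identity, it preserves both strong and weak limits in $L^2(\Omega)$. Moreover,
$$\|\partial_1Tg\|\le\pi\varepsilon^{-1/2}\|g\|\quad(g\in L^2),\qquad \|T\partial_1g\|\le\pi\varepsilon^{-1/2}\|g\|\quad(g\in H^1).\tag{12}$$
The first bound follows from Parseval's identity. The second follows from the first, since $(T\partial_1g,\phi)=-(g,\partial_1T\phi)$.

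**(a)** As $t$ is onto, we can choose $(u^\varepsilon,v^\varepsilon,w^\varepsilon)\to\xi$ in $X$ with end values $\tau^\varepsilon$. Set
$$\tilde V^\varepsilon=u^\varepsilon+\varepsilon\,(Tv_1^\varepsilon,v_2^\varepsilon,v_3^\varepsilon)+\varepsilon^2Tw^\varepsilon.$$
This field belongs to $H^1(\Omega)^3$ and tends to $u$ in $L^2$. By (10), it has the required traces. By (1), the components of $e^\varepsilon(V^\varepsilon)$ are
$$e^\varepsilon_{11}=e_{11}(u^\varepsilon)+\varepsilon\partial_1Tv_1^\varepsilon,\qquad 2e^\varepsilon_{1\alpha}=T\partial_\alpha v_1^\varepsilon+\partial_1v^\varepsilon_\alpha+\varepsilon\partial_1Tw^\varepsilon_\alpha,\qquad e^\varepsilon_{\alpha\beta}=Te_{\alpha\beta}(w^\varepsilon).$$
So $e^\varepsilon(V^\varepsilon)\to E(\xi)$ by (12).

**(b)** Write $g=\tilde V^\varepsilon$. By (1) and (K), $g$ is bounded in $H^1(\Omega)$. The function $c^\varepsilon=\varepsilon^{-1}M_4g$ vanishes at $1$, so it is bounded in $H^1(I)$ by (1) and (9). Define $w^\varepsilon=(0,w_2^\varepsilon,w_3^\varepsilon)\in H^1(\Omega)^3$ by
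$$g_\alpha=M_\alpha g+\varepsilon c^\varepsilon R^4_\alpha+\varepsilon^2w^\varepsilon_\alpha.\tag{13}$$
The moments $M_2,M_3,M_4$ of $w^\varepsilon$ vanish, and $e_{\alpha\beta}(w^\varepsilon)=e^\varepsilon_{\alpha\beta}(V^\varepsilon)$. By (K) on $S$, the $w^\varepsilon_\alpha$ are bounded in $Y$.

Let $\theta^\varepsilon\in Y$ be the function $\varepsilon^{-1}\big(g_1+y_\alpha\frac d{dy_1}M_\alpha g\big)$ minus its mean over $S$. By (1) and (13),
$$2e^\varepsilon_{1\alpha}(V^\varepsilon)=\partial_\alpha\theta^\varepsilon+\dot c^\varepsilon R^4_\alpha+\varepsilon\partial_1w^\varepsilon_\alpha.$$
Applying $T$ and using (12), we get
$$2Te^\varepsilon_{1\alpha}(V^\varepsilon)=\partial_\alpha T\theta^\varepsilon+T\dot c^\varepsilon\,R^4_\alpha+O(\varepsilon^{1/2})\quad\text{in }L^2(\Omega).\tag{14}$$
Hence $T\theta^\varepsilon$ is bounded in $Y$, by Poincaré's inequality on $S$.

Pass to a subsequence along which $g$, $c^\varepsilon$, $T\theta^\varepsilon$, $w^\varepsilon$ and $e^\varepsilon(V^\varepsilon)$ converge weakly in the spaces in which they are bounded. Call the first four limits $u,c,v_1,w$, and put $v_\alpha=cR^4_\alpha$. By (1), (13) and (14), the limit of $e^\varepsilon(V^\varepsilon)$ has components $e_{11}(u)$, $e_{1\alpha}(v)$ and $e_{\alpha\beta}(w)$. On each section, subtract from $w$ its $L^2(S)$-projection onto the planar rigid motions. This gives the normalization required in $X$ and does not change $e_{\alpha\beta}(w)$.

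By (13), $u_\alpha=M_\alpha u=:\zeta_\alpha(y_1)$. By (1), $e_{1\alpha}(u)=0$, so $u_1=\zeta_1(y_1)-\dot\zeta_\alpha y_\alpha$ for some $\zeta_1$. The formulas (8) therefore hold. They show that $\zeta_i$ and $\dot\zeta_\alpha$ lie in $H^1(I)$ and vanish at $1$. Thus $\xi=(u,v,w)\in X$. Finally, $M_kg\rightharpoonup M_ku$ and $c^\varepsilon\rightharpoonup c$ in $H^1(I)$, which gives $t^\varepsilon(V^\varepsilon)\to t(\xi)$. ∎

## 5. The patch

For a tensor field $G\in L^2(Z)$, define
$$J^\varepsilon G(y)=(\varepsilon r^3)^{-1/2}\,G\Big(\frac{y_1}{\varepsilon r},\frac{y'}r\Big),\qquad y\in\Omega.$$
A change of variables gives $\|J^\varepsilon G\|\le\|G\|_{L^2(Z)}$.

**Lemma 3.** *Let $V^\varepsilon$ be admissible, with $\|e^\varepsilon(V^\varepsilon)\|\le1$.*

**(a)** *For every $k$, $\ |d_k^\varepsilon\,t_k^\varepsilon(V^\varepsilon)|\le C$.*

**(b)** *If $r\to0$ and $p$ is a fixed linear combination of the $\Phi^k$, then*
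$$\big(AJ^\varepsilon e(p),e^\varepsilon(V^\varepsilon)\big)=-\sum_kd_k^\varepsilon\,t_k^\varepsilon(V^\varepsilon)\,\kappa(p,\Phi^k)+o(1).$$

*Proof.* Let $\tau=t^\varepsilon(V^\varepsilon)$. The end block $(0,\varepsilon)\times\varepsilon S$ equals $\varepsilon\Omega$, so we may define
$$g(y)=\varepsilon^{-1/2}(V^\varepsilon-\mathcal R_\tau)(\varepsilon y),\qquad y\in\Omega.$$
Each $M_kg(0)$ is a multiple of $t_k^\varepsilon(V^\varepsilon-\mathcal R_\tau)$, which is $0$. Also,
$$\|e(g)\|^2=\varepsilon^{-2}\int_{\varepsilon\Omega}|e(V^\varepsilon)|^2dx\le\|e^\varepsilon(V^\varepsilon)\|^2\le1.$$
By (K), $g$ is bounded in $H^1(\Omega)$. Extend it boundedly to $H^1(\mathbb R^3)$, and put $q(z)=r^{1/2}g(rz)$ for $z\in Z$. This scaling preserves the norm of $D$, so $\|q\|_D\le C$. By (11),
$$q(z)=\sqrt{r/\varepsilon}\ V^\varepsilon(\varepsilon rz)-\sum_kd_k^\varepsilon\tau_kR^k(z)\qquad\text{on }r^{-1}\Omega.\tag{15}$$
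Since $V^\varepsilon$ vanishes on the patch,
$$q=-\sum_kd_k^\varepsilon\tau_kR^k\qquad\text{on }\Gamma.\tag{16}$$
The trace map $D\to L^2(\Gamma)^3$ is bounded, and the $R^k$ are linearly independent on $\Gamma$. This proves (a).

By (16), the field $q+\sum_kd_k^\varepsilon\tau_k\Phi^k$ vanishes on $\Gamma$. So (3) gives the exact identity
$$\kappa(p,q)=-\sum_kd_k^\varepsilon\tau_k\,\kappa(p,\Phi^k).$$
Now substitute $y=(\varepsilon rz_1,rz')$ in the left side of (b). By (15), $e^\varepsilon(V^\varepsilon)=J^\varepsilon e(q)$ at the points where $z\in r^{-1}\Omega$. The Cauchy–Schwarz inequality then shows that the left side of (b) differs from $\kappa(p,q)$ by at most
$$C\big\|\big(A(\varepsilon rz_1,rz')-A(0)\big)e(p)\big\|_{L^2(r^{-1}\Omega)}+C\|e(p)\|_{L^2(Z\setminus r^{-1}\Omega)}.$$
Both terms tend to $0$ by dominated convergence, because $A$ is continuous at $0$ and every $z\in Z$ eventually lies in $r^{-1}\Omega$. ∎

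## 6. Proof of the theorem

Let $\xi$ solve (5), and write $\Psi=\Psi_\xi=\sum_ks_k\Phi^k$. By (4),
$$\kappa(\Psi,\Phi^k)=0\quad(k\in\Lambda),\qquad s_k=d_kt_k(\xi)\quad(k\notin\Lambda).\tag{17}$$

**Step 1: the comparison field.** Put $\tau_k^\varepsilon=t_k(\xi)$ for $k\notin\Lambda$, and $\tau_k^\varepsilon=s_k/d_k^\varepsilon$ for $k\in\Lambda$. Since $\xi\in\mathcal E$, we have $\tau^\varepsilon\to t(\xi)$. By (17),
$$\Psi^\varepsilon:=\sum_kd_k^\varepsilon\tau_k^\varepsilon\Phi^k\to\Psi\quad\text{in }D.$$
Take $V^\varepsilon$ from Lemma 2(a), and set
$$W^\varepsilon=V^\varepsilon-(1-x_1)Q^\varepsilon,\qquad Q^\varepsilon(x)=\sqrt{\varepsilon/r}\ \Psi^\varepsilon\Big(\frac x{\varepsilon r}\Big).$$
By (3) and (11), $Q^\varepsilon=\mathcal R_{\tau^\varepsilon}=V^\varepsilon$ on the patch. So $W^\varepsilon$ is admissible. Its strain is
$$e^\varepsilon(W^\varepsilon)=e^\varepsilon(V^\varepsilon)-(1-y_1)J^\varepsilon e(\Psi^\varepsilon)+\operatorname{sym}\big(\mathbf e^1\otimes Q^\varepsilon(y_1,\varepsilon y')\big).$$
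Changing variables, and using dominated convergence in the second line, we find
$$\|Q^\varepsilon(y_1,\varepsilon y')\|_{L^6(\Omega)}\le\varepsilon^{2/3}\|\Psi^\varepsilon\|_{L^6(Z)}\to0,$$
$$\|y_1J^\varepsilon e(\Psi)\|\le\|\min(1,\varepsilon rz_1)\,e(\Psi)\|_{L^2(Z)}\to0.$$
Therefore, in $L^2(\Omega)$,
$$\tilde W^\varepsilon=u+o(1),\qquad e^\varepsilon(W^\varepsilon)=E(\xi)-J^\varepsilon e(\Psi)+o(1).\tag{18}$$

**Step 2: testing with the error.** Let $\delta^\varepsilon=\|e^\varepsilon(U^\varepsilon-W^\varepsilon)\|$. Suppose that $\delta^\varepsilon\ge\delta>0$ along some sequence $\varepsilon\to0$. The field $N^\varepsilon=(U^\varepsilon-W^\varepsilon)/\delta^\varepsilon$ is admissible, and $\|e^\varepsilon(N^\varepsilon)\|=1$. Coercivity, (2) and (18) give
$$\begin{aligned}m\delta&\le\big(Ae^\varepsilon(U^\varepsilon-W^\varepsilon),e^\varepsilon(N^\varepsilon)\big)\\&=(f,\tilde N^\varepsilon)+\big(h-AE(\xi),e^\varepsilon(N^\varepsilon)\big)+\big(AJ^\varepsilon e(\Psi),e^\varepsilon(N^\varepsilon)\big)+o(1).\end{aligned}\tag{19}$$

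Pass to a subsequence along which $N^\varepsilon$ has a limit $\bar\xi\in X$ in the sense of Lemma 2(b). Lemma 3(a) forces $t_k(\bar\xi)=0$ for $k\in\Lambda$. Thus $\bar\xi\in\mathcal E$.

The last inner product in (19) tends to $-\mathcal B(\xi,\bar\xi)$. This is trivial if $\Psi=0$. Otherwise some $d_k$ is finite, so $r\to0$ and Lemma 3(b) applies. By (17), the terms with $k\in\Lambda$ vanish, and $\Phi^k$ may be replaced by $\hat\Phi^k$ in the others. The limit is therefore
$$-\sum_{k\notin\Lambda}d_kt_k(\bar\xi)\,\kappa(\Psi,\hat\Phi^k)=-\kappa(\Psi_\xi,\Psi_{\bar\xi})=-\mathcal B(\xi,\bar\xi).$$
Letting $\varepsilon\to0$ in (19) and using (5), we obtain
$$m\delta\le(f,\bar u)+\big(h-AE(\xi),E(\bar\xi)\big)-\mathcal B(\xi,\bar\xi)=0.$$
This is a contradiction, so $\delta^\varepsilon\to0$.

**Step 3: conclusion.** By (1) and (K), $\|\tilde U^\varepsilon-\tilde W^\varepsilon\|\le C\delta^\varepsilon\to0$. Hence (18) holds with $U^\varepsilon$ in place of $W^\varepsilon$. In the variable $y=(x_1,x'/\varepsilon)$,
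$$P^\varepsilon\Big(\frac x{\varepsilon r}\Big)=-\sum_{k:\ 0<d_k<\infty}d_k^\varepsilon\,t_k(\xi)\,J^\varepsilon e(\hat\Phi^k)=-J^\varepsilon e(\Psi)+o(1)\quad\text{in }L^2(\Omega).$$
Since $|\Omega^\varepsilon|^{-1}dx=|S|^{-1}dy$, we obtain (6) and (7). ∎

## References

1. J. Casado-Díaz, M. Luna-Laynez, F. Murat, *Asymptotic behavior of an elastic beam fixed on a small part of one of its extremities*, C. R. Acad. Sci. Paris, Ser. I **338** (2004), 975–980; arXiv:math/0407459.
2. J. Casado-Díaz, M. Luna-Laynez, F. Murat, *The behavior of a beam fixed on small sets of one of its extremities*, Discrete Contin. Dyn. Syst. **34** (2014), 4039–4070.
3. F. Murat, A. Sili, *Comportement asymptotique des solutions du système de l'élasticité linéarisée anisotrope hétérogène dans des cylindres minces*, C. R. Acad. Sci. Paris, Ser. I **328** (1999), 179–184.
4. A. Gaudiello, R. Monneau, J. Mossino, F. Murat, A. Sili, *Junction of elastic plates and beams*, ESAIM Control Optim. Calc. Var. **13** (2007), 419–457; preliminary version, arXiv:math/0309024.
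5. G. Griso, *Decompositions of displacements of thin structures*, J. Math. Pures Appl. **89** (2008), 199–223.
6. D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs*, in Nonlinear Partial Differential Equations and Their Applications, Collège de France Seminar, Vol. II, Pitman, 1982, 98–138.
7. O. A. Oleinik, A. S. Shamaev, G. A. Yosifian, *Mathematical Problems in Elasticity and Homogenization*, North-Holland, 1992.
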